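\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\ssection}[1]{\section[#1]{\normalsize\bf #1}}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\poly}{{\mathsf p}}

\begin{document}

\title{\large\sc Uniform error estimates of high order for\\
Navier-Stokes flow with moving walls and free rigid bodies\\
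using a ghost point method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that finite differences on a fixed Cartesian grid can approximate
Navier-Stokes flow with curved, moving, no-slip walls to high order, uniformly
up to the wall, in two and three dimensions. The walls may include rigid bodies
that are moved by the fluid. Their positions are computed, and the resulting
errors are part of the estimate. We use a staggered grid with differences of any
order $m\ge2$, backward differences of order $2\le k\le6$ in time, and ghost
values found by least squares on a patch a fixed number of cells wide. For smooth
solutions the maximum error in velocity is $O(h^{-\theta}(h^m+\tau^k))$ for every
$\theta>0$, and the error in the positions of the bodies is $O(h^m+\tau^k)$. When
$\tau/h$ is constant, the velocity gradient and the pressure are uniformly accurate
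to one order less. The proof combines a regularity estimate for the discrete Stokes
equations at a staircase boundary with a duality argument for the continuous
equations.
\end{abstract}

\ssection{Introduction}
Viscous flow around moving solid bodies is commonly computed on a Cartesian grid
that stays fixed while the bodies pass through it. In ghost point methods, and in
the versions of the immersed interface method designed for solid walls, standard
differences are used throughout the fluid. The values that they need at and beyond
the wall are supplied by polynomial extrapolation
(\cite{coco,linfas,mittal,tseng,yang}). Computations indicate accuracy of second or
higher order, but it is not clear why this should be so. Next to the wall the
truncation error can be larger than in the interior by a factor $h^{-2}$. It changes
erratically as grid points enter and leave the fluid, and the pressure transmits its
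effect at once to the whole flow. The extrapolation destroys the symmetry on which
energy estimates rely, and there is no maximum principle.

Beale \cite{beale} explained a similar phenomenon for the immersed interface method.
He considered periodic flow driven by a force on an interface whose location is known
exactly, and showed that a truncation error $O(h)$ near the interface leads to a
velocity error $O(h^2|\log h|^2)$ in maximum norm. Two questions are set aside in that
paper: conditions at solid boundaries, which interact with the pressure, and the error
in the location of a boundary that is moved by the flow. The proof there uses the
commutation of difference operators on a periodic grid, which fails when there is a wall.

In this work we treat both questions for solid bodies, and at high order. We show that
a ghost point method has essentially its full formal accuracy, at every grid point, for
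the coupled motion of a fluid and rigid bodies. Stability rests on one feature of the
method, namely that the polynomials are fitted on a patch which is sufficiently many
cells wide. The required number of cells does not depend on $h$, on the flow, or on the
way the wall cuts the grid.

We begin with the continuous problem. The fluid occupies a bounded, connected region
$\Omega(t)\subset\R^d$, $d=2$ or $3$, with smooth boundary $\Gamma(t)$, which we call
the wall. With units chosen so that the density and viscosity are $1$,
\beq\label{ns}
u_t+\nabla\cdot(u\otimes u)+\nabla p=\Delta u+f\,,\qquad \nabla\cdot u=0
\qquad\mbox{in }\Omega(t).
\eeq
The complement of $\Omega(t)$ consists of a set $S_0(t)$, whose motion is prescribed, and
finitely many free rigid bodies $S_j(t)$, $j\geq1$, possibly none. The set $S_0$ includes
the container. It may move and deform, and $u=g$ is given on $\pa S_0$. A free body has
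the form $S_j=X_j+Q_jS_j^0$, where $X_j$ is its center of mass and $Q_j$ is a rotation.
With the usual conventions for $d=2$,
\beq\label{rigid}
X_j'=\xi_j\,,\qquad Q_j'=\omega_j\times Q_j\,,\qquad
u=\xi_j+\omega_j\times(x-X_j)\quad\mbox{on }\pa S_j .
\eeq
We collect the positions $(X_j,Q_j)$ in $c$ and the velocities $(\xi_j,\omega_j)$ in a
vector $b$. We choose a matrix $G=G(c)(x)$, smooth in $c$ and $x$, such that for each $b$
the field $Gb$ is divergence-free, equals the rigid motion in \eqref{rigid} near each
$S_j$, and vanishes near $S_0$. It is obtained by multiplying a vector potential of each
rigid motion by a cutoff that moves with the body. Newton's laws are
\beq\label{newton}
\big(H(c)b\big)'=F-\int_\Gamma G^T(\nabla u+\nabla u^T-pI)\,n\,dS .
\eeq
Here $H(c)$ is the positive definite matrix of masses and moments of inertia, $F(t)$
contains given forces and torques, and $n$ points out of the fluid.

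We use \eqref{newton} in control volume form (cf.\ \cite{nangia}). Multiply \eqref{ns}
by $G^T$, integrate over $\Omega$, and add \eqref{newton}. The symmetric gradient of $Gb$
vanishes near the wall, so no boundary terms remain, and we get
\beq\label{cv}
\frac{d}{dt}\,\cI(c,b,u)=\cJ(t,c,b,u),
\eeq
\[
\cI=Hb+\int_\Omega G^Tu\,dx\,,\qquad
\cJ=F+\int_\Omega\Big((\dot G+u\cdot\nabla G+\Delta G)^Tu+G^Tf\Big)dx ,
\]
where $\dot G$ is the derivative of $G(c)$ when $c$ moves with velocity $b$.

The grid consists of cubic cells of side $h$. We label cells and faces by their centers.
The pressure $P$ is defined on cells and the velocity $U$ on faces, one normal component
per face, as in the MAC scheme \cite{hw}. The gradient $\nabla_hP$ and the divergence
$\nabla_h\cdot U$ are the usual two-point differences. For a vector field $v$, let
$\Pi v$ be the mean of its normal component over a face. Let $\Pi'v$ be the mean of the
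same component over the segment joining the two adjacent cell centers. Then
$\nabla_h\cdot\Pi v$ is exactly the cell mean of $\nabla\cdot v$, and
$\nabla_hp=\Pi'\nabla p$ exactly. We think of $U$ as approximating $\Pi u$.

For the other terms we fix $m\geq2$ and use local difference operators $M$, $L$, $\cN$
such that, for smooth $v$,
\beq\label{order}
M\Pi v=\Pi'v+O(h^m),\quad L\Pi v=\Pi'\Delta v+O(h^m),\quad
\cN(\Pi v)=\Pi'\nabla\cdot(v\otimes v)+O(h^m).
\eeq
We require that $M$ and $h^2L$ act on each component by symmetric stencils with constant
coefficients independent of $h$. The operator $\cN(U)$ is a sum of first differences of
fixed quadratic expressions in nearby values of $U$. Finally, $L$ is elliptic, in the sense
that for some $c_L>0$
\beq\label{ell}
-(LW,W)\ge c_L\|\nabla_hW\|_2^2\qquad\mbox{for all finitely supported }W .
\eeq
For $m=2$ these conditions hold for the MAC scheme, with $M=I$ and the standard Laplacian
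$L=\Delta_h$. For $m=4$, on faces normal to the $x_i$-axis, we can take
\[
M=I+\tfrac{h^2}{24}(2\delta_i^2-\Delta_h)\,,\qquad
L=M\textstyle\sum_j\delta_j^2\big(I-\tfrac{h^2}{12}\delta_j^2\big),
\]
where $\delta_j^2$ is the centered second difference. For any $m$, suitable operators come
from Taylor expansion, and \eqref{ell} can be ensured by subtracting from $L$ a multiple of
$h^{-2}(-h^2\Delta_h)^{m+1}$. We also fix a local linear reconstruction $\cR U$, polynomial
on each cell, such that $\cR\Pi v=v$ for polynomials $v$ of degree less than $m$.

Next we describe the treatment of the wall. At time $t_n=n\tau$ the computed positions $c^n$
determine a fluid region $\Omega^n$ with wall $\Gamma^n$. The wall velocity $g^n$ is $g(t_n)$
on $\pa S_0$ and $G(c^n)b^n$ on the bodies. A {\it fluid cell} is one with center in
$\Omega^n$. A face shared by two fluid cells is an {\it interior face}, and every other face
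is a {\it ghost face}. A ghost face of a fluid cell is a {\it boundary face}.

Let $x$ be a ghost face near the wall, normal to the $x_i$-axis, and let $x_\Gamma$ be the
closest point of $\Gamma^n$. Consider the polynomials $\poly$ of degree less than $m$ with
$\poly(x_\Gamma)=g^n_i(x_\Gamma)$. We choose the one whose face means fit $U^n$ best, in least
squares, on the parallel interior faces within distance $\ell h$ of $x_\Gamma$, and we assign
to $x$ the mean of $\poly$ over that face. To make the total flux zero, we then subtract from
the outward velocity at each boundary face the average of these outward velocities. We write
the resulting linear rule as
\beq\label{ghost}
U^n=\cT^n(U^n,g^n)\qquad\mbox{at ghost faces}.
\eeq
It is applied wherever a value is needed, including faces that enter the fluid at a later
step, as in \cite{yang}. Least squares fits of this kind are used in \cite{gabbard,seo}.

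We can now state the scheme. For $2\le k\le6$ let
$D_\tau V^n=\tau^{-1}\sum_{j=0}^k\alpha_jV^{n-j}$ be the backward difference formula of order
$k$. Let $V^{*n}$ be the polynomial extrapolation to $t_n$ of $V^{n-1},\dots,V^{n-k}$. For
$n\ge k$ we first advance $X_j$ and a matrix $\tilde Q_j$ by the $k$-step Adams-Bashforth
method for \eqref{rigid}, and we take $Q_j^n$ to be the rotation nearest to $\tilde Q_j^n$.
With $c^n$ known, we find $U^n$, $P^n$, $b^n$ from the linear system consisting of
\eqref{ghost} and
\begin{align}
MD_\tau U^n+\cN(U^{*n})+\nabla_hP^n&=LU^n+\Pi'f(t_n)&&\mbox{at interior faces},\label{mom}\\
\nabla_h\cdot U^n&=0&&\mbox{in fluid cells},\label{div}\\
D_\tau\,\cI(c^n,b^n,\cR U^n)&=\cJ(t_n,c^n,b^{*n},\cR U^{*n}).\label{body}
\end{align}
The integrals in \eqref{body} are taken over the computed regions. To compare with the exact
solution, we extend $u$ and $p$ smoothly across the wall.

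\begin{theorem}\label{main}
Let $d=2$ or $3$, $m\ge2$ and $2\le k\le6$. There is a number $\ell_0$, depending only on $d$,
$m$ and the stencil of $L$, such that the following holds for each fixed $\ell\ge\ell_0$.

Suppose the data are smooth, \eqref{ns}--\eqref{newton} has a solution that is smooth in space
and time up to the wall for $0\le t\le T$, and the solids do not touch. Suppose
\[
h^\kappa\le\tau\le\lambda h\qquad\mbox{with fixed }1<\kappa<2\mbox{ and }\lambda>0 ,
\]
and set $\eps_h=h^m+\tau^k$. Assume that for $n<k$ the starting values $c^n$, $b^n$ and $U^n$,
the last at interior faces, have maximum errors $O(\eps_h)$. Then for small $h$ the scheme has
a solution for $t_n\le T$, unique up to a constant in each $P^n$. For every $\theta>0$ and
$q<\infty$,
\begin{align}
\max_n\Big(\|U^n-\Pi u(t_n)\|_\infty+|b^n-b(t_n)|\Big)&\le K_\theta\,h^{-\theta}\eps_h\,,\label{r1}\\
\max_n\Big(|c^n-c(t_n)|+h\,\|\nabla_h(U^n-\Pi u(t_n))\|_\infty\Big)&\le K\eps_h\,,\label{r2}\\
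\Big(\tau\sum_n\|U^n-\Pi u(t_n)\|_q^q\Big)^{1/q}&\le K_q\,\eps_h\,,\label{r3}\\
\max_{n\ge k}\|P^n-p(t_n)-p_0^n\|_\infty&\le K_\theta\,h^{-\theta}\eps_h/\tau\label{r4}
\end{align}
with suitable constants $p_0^n$. The norms are taken over all interior faces or all fluid
cells. The constants $K$, $K_\theta$, $K_q$ do not depend on $h$, $\tau$ or the position of
the grid.
\end{theorem}

With $m=k$ and $\tau/h$ constant, the velocity is thus uniformly accurate to $O(h^{m-\theta})$,
although the truncation error beside the wall is only $O(h^{m-2})$. For $m=k=2$ this is the MAC
scheme with linear extrapolation, whose truncation error need not tend to zero there. The bodies
may have any smooth shape and any positive mass, and the wall may cross several cells in one step.

The theorem has limitations. The constant $\ell_0$ comes from a compactness argument, and we do
not show that the narrow patches favored in practice are wide enough. We do not know whether
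$h^{-\theta}$ can be replaced by a power of $|\log h|$. The velocity, pressure and body
velocities are found together, so projection methods are not covered. The constants $K$, unlike
$\ell_0$, depend on the Reynolds number.

The proof separates two length scales. The extrapolation acts on the scale $h$, while one time
step spreads information by diffusion over the much larger distance $\sqrt\tau$. Between these
scales the error behaves like a solution of the {\it steady} discrete Stokes equations, so the
motion of the wall plays no role. A regularity estimate then bounds the error at the wall by the
consistency error plus a small multiple of the error elsewhere. On larger scales the error is an
approximate solution of the Stokes equations in the continuum, and duality bounds it by its values
at the wall.

In Sec.~2 we state the regularity estimate, estimate the ghost values, and compare grid sums with
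integrals. In Sec.~3 we derive the equations for the error. In Sec.~4 we prove stability and
Theorem~\ref{main}. The regularity estimate is proved in the Appendix.

Earlier maximum norm estimates for elliptic interface problems are given in \cite{bealay}. Mori
\cite{mori} proved convergence of the immersed boundary method for steady Stokes flow with a given
force. A MAC scheme for steady Stokes interface problems is analyzed in \cite{dong}. Convergence
results for the MAC scheme for the Navier-Stokes equations, such as \cite{ghlm,lishen}, assume walls
aligned with the grid. An $L^2$ estimate of low order for a difference scheme in a fixed curved domain
is proved in \cite{soga}. Milewski and Peskin \cite{milpes} treat a coupled problem for one particle
with a delta function of fixed width. More is known for finite elements on unfitted meshes, in energy
norms. Convergence for a free rigid disc is shown in \cite{sstt}. Error estimates are known for
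linearized flow with prescribed wall motion \cite{neilan} and for a parabolic model of a free body
\cite{wahl}. Recently they have been proved for an elastic body, with elements of degree at least three
and continuous time \cite{flo}. We know of no earlier error estimate for a finite difference method
with a sharp, moving, no-slip wall in Navier-Stokes flow.

Several of our tools are borrowed. The Appendix adapts to a grid the compactness method of Avellaneda
and Lin \cite{al}, in the form developed for Stokes flow over rough walls by Higaki, Prange and Zhuge
\cite{hp,hpz}. The combination of a local estimate with duality is familiar from maximum norm estimates
for finite elements \cite{sw}. For the dual problem we use the discrete maximal regularity theorem of
Kov\'acs, Li and Lubich \cite{kll}.

We write $C$ for constants that depend only on $d$, $m$ and the stencil of $L$. Constants $K$ may also
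depend on the other fixed quantities, including $\ell$, $q$ and the exact solution, but not on $h$,
$\tau$ or $n$. We always assume that $h$ is small enough. For a field $W$ on faces, $D_jW$ is the
forward difference of each component in direction $j$, and $\nabla_hW=(D_1W,\dots,D_dW)$. We let
$\bar W$ be the vector field whose $i$th component equals $W(x)$ on the cube of side $h$ centered at
each face $x$ normal to the $x_i$-axis. The inner product $(V,W)$ and the norms $\|W\|_q$ are sums with
weight $h^d$, and $\|W\|_{q;A}$ is the norm restricted to a set $A$.

\ssection{Operators on grids with a wall}
In this section the wall is fixed. Let $s$ be the signed distance to it, positive in the fluid, and
choose $r_0$ so that $s$ is smooth and $|\nabla^2s|\le1/r_0$ where $|s|<r_0$. Since $1/\sqrt3>1/2$, we
can permute and reflect the axes so that $\pa_ds\ge1/2$ within a distance $r_0/C$ of a given point of
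the wall. We call this direction {\it upward}. The cell above a fluid cell is then a fluid cell, and four
steps upward lead to a cell contained in
\[
\Omega'=\{x: s(x)>h\}.
\]
In particular the fluid cells are connected through interior faces.

Let $\cW$ be the space of grid fields that vanish at all ghost faces. Let $\cB$ be the strip of cells and
faces with $|s|\le\Lambda_0h$, where $(\Lambda_0-1)h$ is the radius of the stencil of $L$. If this stencil
joins an interior face to a ghost face, both are in $\cB$. Every face in $\cB$ is at most $C$ steps above
a ghost face, so that
\beq\label{hardy}
\|W\|_{q;\cB}\le Ch\|\nabla_hW\|_q\,,\qquad W\in\cW,\quad 1\le q\le\infty .
\eeq
The trace and Poincar\'e inequalities on cubes of side comparable to $h$ give
\beq\label{pi}
\|\Pi\psi\|_q\le K\big(\|\psi\|_{L^q}+h\|\nabla\psi\|_{L^q}\big)\,,\qquad
\|\nabla_h\Pi\psi\|_q\le C\|\nabla\psi\|_{L^q}\,.
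\eeq
If $\psi$ vanishes outside $\Omega'$, then $\Pi\psi\in\cW$.

Let $\cQ_r(x_0)$ be the closed cube with center $x_0$ and side $2r$. For $w\in\cW$ we measure the gradient
on the scale $r$ by
\[
\Phi^*(r)=\sup_{x_0}\;r^{-d/2}\|\nabla_hw\|_{2;\cQ_r(x_0)}\,.
\]
The following regularity estimate is proved in the Appendix.

\begin{lemma}\label{reg}
Suppose $w\in\cW$ and $R_0,R_1\ge0$ satisfy
\beq\label{h1}
|(Lw,W)|\le R_0\|W\|_1+h^{-1}R_1\|W\|_{1;\cB}\quad\mbox{for all }W\in\cW\mbox{ with }\nabla_h\cdot W=0,
\eeq
\beq\label{h2}
|\nabla_h\cdot w|\le R_1\ \mbox{ in }\cB\,,\qquad\nabla_h\cdot w=0\ \mbox{ elsewhere}.
\eeq
Then, for $C_0h\le r\le\rho\le r_0/C_0$,
\beq\label{regest}
\Phi^*(r)\le C\Big(\frac\rho r\Big)^{1/4}\Big(\frac{\|w\|_\infty}{\rho}+\rho R_0\Big)
+C\Big(\frac hr\Big)^{1/2}R_1\,.
\eeq
\end{lemma}

The factor $(h/r)^{1/2}$ shows that data confined to the strip have little effect on the gradient
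averaged over many cells. The next lemma shows that the ghost values depend only on this averaged
gradient. We consider ghost faces with $s>-\Lambda h$, for any fixed $\Lambda$.

\begin{lemma}\label{fit}
If $\ell\ge C$, the least squares problems have unique solutions. For $w\in\cW$,
\beq\label{fit1}
\|\cT(w,0)\|_{\infty;\cB}\le Ch\,\Phi^*(\ell h)\,,\qquad\|\cT(w,0)\|_\infty\le Kh\,\Phi^*(\ell h),
\eeq
where $C$ is independent of $\ell$. Also $\|\cT(0,g)\|_\infty\le K\max|g|$. If $v$ is smooth and
divergence-free near $\bar\Omega$, then
\beq\label{fit2}
\|\cT(\Pi v,v)-\Pi v\|_\infty\le Kh^m\|v\|_{C^m}\,.
\eeq
\end{lemma}

\begin{proof}
The patch used at $x_\Gamma$ contains all the parallel faces in a ball of radius $\ell h/4$. Rescale the
patch to unit size. A sum over it is then a Riemann sum with mesh $1/\ell$, and all norms on polynomials
of degree less than $m$ are equivalent. Hence, for $\ell\ge C$,
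\[
\max_{|x-x_\Gamma|\le\ell h}\big(|\poly|+\ell h|\nabla\poly|\big)\le C\,\mbox{rms}(\Pi\poly),
\]
where rms is the root mean square over the patch. This gives uniqueness.

For the data $(w,0)$ the fit is an orthogonal projection, so
$\mbox{rms}(\Pi\poly)\le\mbox{rms}(w)$. Since $w$ vanishes on a fixed fraction of
$\cQ_{\ell h}(x_\Gamma)$, the Poincar\'e inequality gives
$\mbox{rms}(w)\le C\ell h\,\Phi^*(\ell h)$. Thus $|\nabla\poly|\le C\Phi^*(\ell h)$ in the ball. As
$\poly(x_\Gamma)=0$, both bounds in \eqref{fit1} hold before the flux is corrected. The bound for the
data $(0,g)$ follows in the same way after subtracting the constant $g_i(x_\Gamma)$. For \eqref{fit2}
we subtract the Taylor polynomial of $v$ at $x_\Gamma$, which is reproduced exactly. Finally, the
boundary faces lie in $\cB$, the flux correction at most doubles the maximum there, and it leaves
$\Pi v$ unchanged when $\nabla\cdot v=0$.
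\end{proof}

We will test the difference equations with functions of limited smoothness. For this we need to compare
sums with integrals.

\begin{lemma}\label{comp}
Suppose $w\in\cW$, $h\|\nabla_hw\|_\infty\le\gamma$, and $\nabla_h\cdot w=0$ outside $\cB$. Let
$\psi\in W^{2,1}(\Omega')$ vanish on $\pa\Omega'$, and extend it by zero. Let $\chi\in W^{1,1}(\Omega')$,
and let $V$ be any grid field. Then
\begin{align}
\Big|(V,M\Pi\psi)-\int\bar V\cdot\psi\Big|&\le Kh^2\|V\|_\infty\|\psi\|_{W^{2,1}}\,,\label{ca}\\
|(V,L\Pi\psi)|&\le K\|V\|_\infty\|\psi\|_{W^{2,1}}\,,\label{cb}\\
\Big|(w,L\Pi\psi)-\int_{\Omega'}\bar w\cdot\Delta\psi\Big|&\le K\gamma\|\psi\|_{W^{2,1}}\,,\label{cc}\\
\Big|\int_{\Omega'}\bar w\cdot\nabla\chi\Big|&\le K\gamma\|\chi\|_{W^{1,1}}\,,\label{cd}
\end{align}
with Sobolev norms taken on $\Omega'$. The constants are uniform over uniformly smooth families of walls.
\end{lemma}

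\begin{proof}
By the trace theorem, the gradient of the extended $\psi$ has total variation at most
$K\|\psi\|_{W^{2,1}}$. For each face $x$, suppose $\sigma_x(\psi)$ is a linear functional that vanishes on
affine functions and is bounded by $K(h^{-d}\|\psi\|_{L^1}+h^{1-d}\|\nabla\psi\|_{L^1})$, with norms on a
cube of side $Kh$ about $x$. Subtracting an affine function on each cube and using the Poincar\'e
inequality for functions of bounded variation, we get
\beq\label{bh}
h^d\sum_x|\sigma_x(\psi)|\le Kh^2\|\psi\|_{W^{2,1}}\,.
\eeq
This applies to the difference between $M\Pi\psi$ and the mean of $\psi_i$ over the cube of side $h$ at
$x$, which proves \eqref{ca}. It also applies to $h^2L\Pi\psi$, which proves \eqref{cb}, and to
$h^2D_jD_l\Pi\psi$.

The operator $L-\Delta_h$ annihilates quadratics. It is therefore a linear combination, with fixed
coefficients, of translates of the operators $hD_iD_jD_l$. Moving one difference onto $w$, we see that
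$L$ can be replaced by $\Delta_h$ in \eqref{cc}. Now
$-(w,\Delta_h\Pi\psi)=\sum_j(D_jw,D_j\Pi\psi)$. Let $\hat w$ be the continuous multilinear interpolant
of each component of $w$. Then $\int\nabla\hat w:\nabla\psi$ is the same sum with $D_j\Pi\psi$ replaced by
a local weighted mean of $\pa_j\psi_i$. We apply \eqref{bh} to $h$ times the difference of these two
quantities, and find that the sums differ by at most $K\gamma\|\psi\|_{W^{2,1}}$. Next,
\[
\int\nabla\hat w:\nabla\psi=-\int_{\Omega'}\hat w\cdot\Delta\psi+\int_{\pa\Omega'}\hat w\cdot\pa_n\psi\,dS .
\]
We have $|\hat w-\bar w|\le K\gamma$ everywhere. Also $|\hat w|\le K\gamma$ outside $\Omega'$, because every
such point is within $Kh$ of ghost faces. This proves \eqref{cc}.

For \eqref{cd}, let $\tilde w$ be the field whose $i$th component on each cell is linear in $x_i$, is constant
in the other variables, and matches $w$ on the faces. Then $|\tilde w-\bar w|\le K\gamma$, and
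$|\tilde w|\le K\gamma$ outside $\Omega'$. The divergence of $\tilde w$ is $\nabla_h\cdot w$, which is at most
$K\gamma/h$ and is supported in a strip of width $Kh$. Extend $\chi$ to $W^{1,1}(\R^d)$. The integral of
$|\chi|$ over the strip is at most $Kh\|\chi\|_{W^{1,1}}$, so
$|\int_{\R^d}\tilde w\cdot\nabla\chi|\le K\gamma\|\chi\|_{W^{1,1}}$. This implies \eqref{cd}.
\end{proof}

We end with two known facts about time stepping. Since $k\le6$, the formula $D_\tau$ is zero-stable. Thus,
for a sequence in any normed space,
\beq\label{zero}
\max_{n_1\le n\le n_2}|V^n|\le K\Big(\sum_{j=1}^k|V^{n_1-j}|+\tau\sum_{n=n_1}^{n_2}|D_\tau V^n|\Big).
\eeq
The same holds with time reversed for the adjoint $D_\tau^*V^n=\tau^{-1}\sum_j\alpha_jV^{n+j}$.

\begin{lemma}\label{mr}
Let $\Omega_*$ be a bounded smooth domain and $1<q'<\infty$. Given $\zeta^n\in L^{q'}(\Omega_*)$ for
$n_1\le n\le n_2$, set $\varphi^n=0$ for $n>n_2$ and solve
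\beq\label{dual}
D_\tau^*\varphi^n-\Delta\varphi^n+\nabla\chi^n=\zeta^n,\quad\nabla\cdot\varphi^n=0\ \mbox{ in }\Omega_*\,,
\qquad\varphi^n=0\ \mbox{ on }\pa\Omega_*\,,
\eeq
with $\chi^n$ of mean zero. Then, with $K$ independent of $\tau$, $n_1$, $n_2$,
\[
\sum_n\Big(\|D_\tau^*\varphi^n\|_{L^{q'}}^{q'}+\|\varphi^n\|_{W^{2,q'}}^{q'}
+\|\chi^n\|_{W^{1,q'}}^{q'}\Big)\le K\sum_n\|\zeta^n\|_{L^{q'}}^{q'}\,.
\]
\end{lemma}

Indeed, the Stokes operator $A$ in $L^{q'}$ is invertible, its graph norm is equivalent to the $W^{2,q'}$
norm, and its imaginary powers are bounded with arbitrarily small exponential rate \cite{giga}. Hence the
family $z(z+A)^{-1}$ is $R$-bounded on every sector $|\arg z|<\vartheta<\pi$; see \cite{dhp}, Thm.~4.5. For
such an operator, the backward difference formulas of orders $2$ to $6$ with zero starting values have
maximal $\ell^{q'}$ regularity, uniformly in $\tau$; see \cite{kll}, Sec.~4. This bounds the first two
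terms, and $\chi^n$ is then estimated from the equation.

\ssection{Consistency estimates}
We choose the smooth extension of $u$ to be divergence-free in a fixed neighborhood of the fluid region.
To do so, take any smooth extension and correct its normal component by solving an ordinary differential
equation along the normals. Two smooth extensions differ by $O(h^j)$, for every $j$, within $O(h)$ of the
wall, so the choice does not affect the theorem. For the same reason the extended $u$, $p$ satisfy
\eqref{ns} up to $O(h^m)$ within $O(h)$ of the fluid.

We write $G^n=G(c^n)$, and $s^n$, $\cW^n$ for the objects of Sec.~2 belonging to $\Gamma^n$. We will use the
conditions
\beq\label{geom}
|c^n-c(t_n)|\le h\,,\qquad|c^n-c^{n-1}|\le K\tau\,,\qquad n\le N .
\eeq
They imply that the computed walls are uniformly smooth. Since $\tau\le\lambda h$, they also imply that there
is a fixed $\Lambda$ such that $U^n$ is used only at faces with $s^n>-\Lambda h$.

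On these faces we set $E^n=U^n-\Pi u(t_n)$. We also set $\pi^n=P^n-p(t_n)$ and $\beta^n=b^n-b(t_n)$. For
$n\geq k$ we split the velocity error as
\beq\label{split}
E^n=w^n+z^n+\Pi G^n\beta^n ,
\eeq
where $w^n\in\cW^n$ and $z^n$ vanishes at interior faces. We extend $z^n$ by zero to the unused faces, and
then \eqref{split} defines $E^n$ on the whole grid. For $n<k$ it is convenient to redefine $\beta^n=0$ and to
put $w^n=0$, $z^n=E^n$. The error in the momentum \eqref{cv} is
\[
A^n=\cI(c^n,b^n,\cR U^n)-\cI\big(c(t_n),b(t_n),u(t_n)\big).
\]
Given $\eps\ge0$, we write
\[
\eps^n=\eps+\tau\sum_{j<n}|\beta^j| .
\]

\begin{lemma}\label{cons}
Suppose the scheme has been solved for $n<N$, and
\beq\label{ind}
\|E^n\|_\infty+|\beta^n|\le h^{3/2}\,,\qquad n<N .
\eeq
Take $\eps=\eps_h$. Then \eqref{geom} holds, and $|c^n-c(t_n)|\le K\eps^n$ for $n\le N$. If the scheme is also
solved for $n=N$, then for $k\le n\le N$
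\beq\label{e1}
MD_\tau E^n-LE^n+\nabla_h\pi^n=r^n+\sum_jD_jZ_j^n\,,\qquad\nabla_h\cdot E^n=0
\eeq
at interior faces and fluid cells respectively, where
\beq\label{e2}
\|r^n\|_\infty\le K\eps\,,\qquad\|Z^n\|_q\le K\sum_{j=1}^k\|E^{n-j}\|_q\quad(1\le q\le\infty).
\eeq
Moreover,
\begin{align}
\|z^n-\cT^n(w^n,0)\|_\infty&\le K\big(\eps^n+h^2|\beta^n|\big),\label{e3}\\
\Big|A^n-H(c^n)\beta^n-\int_{\Omega^n}(G^n)^T\cR E^n\Big|&\le K\eps^n,\label{e4}\\
|D_\tau A^n|&\le K\Big(\eps^n+\sum_{j=1}^k\big(|\beta^{n-j}|+\|E^{n-j}\|_1\big)\Big).\label{e5}
\end{align}
For $n<k$,
\beq\label{e6}
w^n=0\,,\qquad\beta^n=0\,,\qquad\|z^n\|_\infty+|A^n|\le K\eps .
\eeq
\end{lemma}

\begin{proof}
The Adams-Bashforth method has local error $O(\tau^{k+1})$, and the computed velocities are bounded by
\eqref{ind}. The discrete Gronwall inequality therefore bounds the errors in $X_j^n$ and $\tilde Q_j^n$ by
$K\eps^n$. Passing to the nearest rotation at most doubles the error. Since $\eps^n\le Kh^{3/2}$, the first
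part of \eqref{geom} follows. The second part follows from the update formula, since the nearest rotation
is a Lipschitz function near the set of rotations. For $n<k$ it follows from $\eps_h\le Kh^2\le K\tau$.

By \eqref{order}, the extended $\Pi u$ and $p$ satisfy \eqref{mom} up to $O(\eps_h)$ at every interior face.
This includes faces that have just entered the fluid, since the extension is smooth in time. They satisfy
\eqref{div} exactly. Subtracting gives \eqref{e1}, where the last term is
$\cN(\Pi u^{*n})-\cN(U^{*n})$. The bound for $Z^n$ holds because $\cN$ is a sum of differences of quadratic
expressions and $U^{*n}$ is bounded.

For the ghost values, put $v=u(t_n)+G^n\beta^n$. This field is smooth and divergence-free, and
$U^n=w^n+\Pi v$ at interior faces. By linearity,
\[
z^n=\cT^n(w^n,0)+\big(\cT^n(\Pi v,v)-\Pi v\big)+\cT^n(0,g^n-v).
\]
The second term is at most $Kh^m(1+|\beta^n|)$ by \eqref{fit2}. The function $g^n-v$ is zero on $\pa S_0$. On
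the computed bodies it equals $G^nb(t_n)-u(t_n)$, which is $O(|c^n-c(t_n)|)$ by the no-slip condition
\eqref{rigid}. Lemma~\ref{fit} now gives \eqref{e3}. The same argument bounds the ghost errors for $n<k$ by
$K\eps$.

The function $\cI$ is linear in $(b,u)$. For smooth $u$ it is Lipschitz in $c$, and $\cR\Pi u=u+O(h^m)$. This
gives \eqref{e4}, and also the bound for $A^n$ in \eqref{e6}. The exact momentum is a smooth function of $t$,
so by \eqref{cv} and \eqref{body}
\[
D_\tau A^n=\cJ(t_n,c^n,b^{*n},\cR U^{*n})-\cJ\big(t_n,c(t_n),b(t_n),u(t_n)\big)+O(\tau^k).
\]
For bounded arguments $\cJ$ is Lipschitz in $b$ and in the $L^1$ norm of $u$. For smooth $u$ it is Lipschitz
in $c$. This proves \eqref{e5}.
\end{proof}

\ssection{The error in the solution}
Fix $q$ so large that $5/q<3(2-\kappa)/8$, and let $q'$ be the conjugate exponent. We measure the error by
\[
y^n=\|w^n\|_q+|\beta^n|\,,\qquad Y=\max_{n\le N}\big(\|w^n\|_\infty+|\beta^n|\big).
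\]
For a set $I$ of time levels we write $\|y\|_I=(\tau\sum_{n\in I}|y^n|^q)^{1/q}$, and similarly for $|\beta^n|$.
We prove the following stability estimate for the relations of Lemma~\ref{cons}. We allow $\eps=0$, because that
case will show that the scheme is solvable.

\begin{lemma}\label{stab}
Let $\ell\ge\ell_0$. Suppose the positions $c^n$ satisfy \eqref{geom}, and sequences of the form \eqref{split}
satisfy \eqref{e1}--\eqref{e6} for some $\eps\ge0$, with $t_N\le T$. Then for small $h$
\beq\label{stabest}
\|y\|_{[0,N]}+h^{5/q}Y+\max_{n\le N}\big(h\|\nabla_hw^n\|_\infty+\|z^n\|_\infty\big)\le K\eps .
\eeq
\end{lemma}

\begin{proof}
We will use the quantities
\[
\mu=(h^2/\tau)^{3/8}\le h^{3(2-\kappa)/8}\,,\qquad
\sigma^n=\eps+\mu Y+\tau\sum_{j<n}y^j .
\]
Note that $h\le\mu$, $h^2/\tau\le\mu$ and $\eps^n\le\sigma^n$, and that $\sigma^n$ increases with $n$.

\medskip
{\it The error near the wall.} We first show that
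\beq\label{loc}
h\|\nabla_hw^n\|_\infty+\|z^n\|_\infty\le K\sigma^n .
\eeq
Let $n\geq k$. We test \eqref{e1} with a divergence-free $W\in\cW^n$, so that the pressure drops out. At
interior faces $Lz^n$ is supported in $\cB$ and involves only values of $z^n$ in $\cB$. In fluid cells
$\nabla_h\cdot w^n=-\nabla_h\cdot z^n$, and in all other cells $\nabla_h\cdot w^n=0$. Thus $w^n$ satisfies
\eqref{h1} and \eqref{h2} with
\[
R_1=Ch^{-1}\|z^n\|_{\infty;\cB}\,,\qquad
R_0=K\tau^{-1}\Big(Y+\eps+\max_{j\le n}\|z^j\|_\infty\Big).
\]
Here we used $h^{-1}\le\lambda\tau^{-1}$ for the term $D_jZ_j^n$. By \eqref{e3} and \eqref{fit1},
\[
hR_1\le Ch\,\Phi^*(\ell h)+K\sigma^n .
\]
We apply Lemma~\ref{reg} with $r=\ell h$ and $\rho=\sqrt\tau$. Since $(h/\rho)^{3/4}=\mu$, we obtain
\[
h\,\Phi^*(\ell h)\le K\mu\Big(Y+\eps+\max_{j\le n}\|z^j\|_\infty\Big)
+C\ell^{-1/2}\,h\,\Phi^*(\ell h)+K\sigma^n .
\]
We choose $\ell_0$ so that $C\ell_0^{-1/2}\le1/2$ and so that Lemmas~\ref{reg} and~\ref{fit} apply. Then the
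middle term can be absorbed. Now $\|\nabla_hw^n\|_\infty\le K\Phi^*(\ell h)$, and $z^n$ is bounded by
\eqref{e3} and \eqref{fit1}. Hence the left side of \eqref{loc} is at most
$K\sigma^n+K\mu\max_{j\le n}\|z^j\|_\infty$. Taking the maximum over the levels up to $n$, and using
\eqref{e6} and $\mu\to0$, we get \eqref{loc}.

It follows that Lemma~\ref{comp} applies to $w^n$ with $\gamma=K\sigma^n$, and that
\beq\label{Eb}
\|E^n\|_q\le K(y^n+\sigma^n)\,,\qquad h^2\|D_\tau E^n\|_\infty\le K\sigma^n .
\eeq

\medskip
{\it Reduction to a fixed domain.} Fix $t_*\in[0,T]$ and write $\Omega_*=\Omega(t_*)$, $G_*=G(c(t_*))$,
$H_*=H(c(t_*))$. We consider an interval of levels $I=[n_1,n_2]\subset[k,N]$ on which $|t_n-t_*|\le T_0$.
The small number $T_0$ will be chosen later, and we assume $h,\tau\le T_0$. Until then the constants $K$ may
depend on $t_*$ but not on $T_0$. We put
\[
y^-=\sum_{j=1}^ky^{n_1-j}.
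\]

For $(t,c,a)$ near $(t_*,c(t_*),0)$, the level surface at distance $a$ from the wall belonging to $(t,c)$ is a
normal graph over $\pa\Omega_*$. Extending the displacement with a cutoff, we obtain diffeomorphisms of $\R^d$
that depend smoothly on $(t,c,a)$ and reduce to the identity at the base point. Let $\Theta^n$ be the one with
parameters $(t_n,c^n,h)$. It maps $\Omega_*$ onto $\{s^n>h\}$, and by \eqref{geom} it differs from the identity
by $O(T_0)$ in $C^3$. The Piola transform
\[
(\cP^n\varphi)\circ\Theta^n=(\det D\Theta^n)^{-1}D\Theta^n\,\varphi
\]
takes divergence-free fields to divergence-free fields. Its derivative with respect to the parameters is a
differential operator of first order. Hence \eqref{geom} gives
\beq\label{piola}
\|(\cP^{n+1}-\cP^n)\varphi\|_{L^{q'}(\R^d)}\le K\tau\|\varphi\|_{W^{1,q'}}
\eeq
for $\varphi\in W_0^{1,q'}(\Omega_*)$, extended by zero.

Let $v^n=\bar w^n\circ\Theta^n$ on $\Omega_*$. By \eqref{loc}, $|\bar w^n|\le K\sigma^n$ where $s^n\le h$.
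Therefore
\beq\label{wv}
\|w^n\|_q\le K\big(\|v^n\|_{L^q}+\sigma^n\big).
\eeq
Changing variables in \eqref{cd}, we also have, for every $\chi\in W^{1,q'}(\Omega_*)$,
\beq\label{grad}
\Big|\int_{\Omega_*}v^n\cdot\nabla\chi\Big|\le K(\sigma^n+T_0y^n)\|\chi\|_{W^{1,q'}}\,.
\eeq

\medskip
{\it The fluid velocity.} Choose $\zeta^n$ with $\tau\sum_I\|\zeta^n\|_{L^{q'}}^{q'}=1$, and let $\varphi^n$,
$\chi^n$ solve \eqref{dual}. By Lemma~\ref{mr} and \eqref{zero},
$\max_I\|\varphi^n\|_{L^{q'}}\le KT_0^{1/q}$. So the norm of $\varphi$ in $\ell^{q'}(I;L^{q'})$, with weight
$\tau$, is at most $KT_0$. Interpolating with the $W^{2,q'}$ bound gives
\beq\label{low}
\Big(\tau\sum_I\|\varphi^n\|_{W^{1,q'}}^{q'}\Big)^{1/q'}\le KT_0^{1/2}.
\eeq
Put $\psi^n=\cP^n\varphi^n$, with $\psi^n=0$ for $n>n_2$. Then $\Pi\psi^n$ is divergence-free and belongs to
$\cW^n$. Testing \eqref{e1} with it, and using \eqref{e2}, \eqref{pi} and \eqref{Eb}, we find
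\beq\label{test}
\big|(D_\tau E^n,M\Pi\psi^n)-(E^n,L\Pi\psi^n)\big|
\le K\Big(\sigma^n+\sum_{j=1}^ky^{n-j}\Big)\|\varphi^n\|_{W^{1,q'}}\,.
\eeq

For the viscous term we use \eqref{cc} for $w^n$ and \eqref{cb} for $z^n+\Pi G^n\beta^n$. After changing
variables,
\beq\label{visc}
\Big|(E^n,L\Pi\psi^n)-\int_{\Omega_*}v^n\cdot\Delta\varphi^n\Big|
\le K\big(\sigma^n+|\beta^n|+T_0y^n\big)\|\varphi^n\|_{W^{2,q'}}\,.
\eeq

By \eqref{ca} and \eqref{Eb}, the first term in \eqref{test} differs from $\int D_\tau\bar E^n\cdot\psi^n$ by
at most $K\sigma^n\|\varphi^n\|_{W^{2,q'}}$. We sum by parts in time, on the fixed grid. The terms left over
involve $E^{n_1-1},\dots,E^{n_1-k}$, and the maximum bound for $\varphi^n$ gives
\beq\label{sbp}
\Big|\tau\sum_I\int D_\tau\bar E^n\cdot\psi^n-\tau\sum_I\int\bar E^n\cdot D_\tau^*\psi^n\Big|
\le K(y^-+\sigma^{n_2}).
\eeq
By \eqref{piola},
\[
\|D_\tau^*\psi^n-\cP^nD_\tau^*\varphi^n\|_{L^{q'}}\le K\sum_{j=1}^k\|\varphi^{n+j}\|_{W^{1,q'}}\,.
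\]
Using \eqref{split} and changing variables, we conclude that
\begin{multline}\label{time}
\Big|\int\bar E^n\cdot D_\tau^*\psi^n-\int_{\Omega_*}v^n\cdot D_\tau^*\varphi^n\Big|
\le K\big(\sigma^n+|\beta^n|+T_0y^n\big)\|D_\tau^*\varphi^n\|_{L^{q'}}\\
+K(y^n+\sigma^n)\sum_{j=1}^k\|\varphi^{n+j}\|_{W^{1,q'}}\,.
\end{multline}

We now multiply \eqref{dual} by $\tau v^n$, integrate, and sum over $I$. The pressure term is bounded by
\eqref{grad}, and the other two terms together by \eqref{test}--\eqref{time}. With H\"older's inequality,
Lemma~\ref{mr} and \eqref{low}, we obtain
\[
\Big|\tau\sum_I\int_{\Omega_*}v^n\cdot\zeta^n\Big|
\le K\big(T_0^{1/2}\|y\|_I+\|\beta\|_I+\sigma^{n_2}+y^-\big).
\]
Since $\zeta$ was arbitrary, \eqref{wv} gives
\beq\label{fluid}
\|y\|_I\le K\big(T_0^{1/2}\|y\|_I+\|\beta\|_I+\sigma^{n_2}+y^-\big).
\eeq

\medskip
{\it The velocity of the bodies.} The coefficient of $\|\beta\|_I$ in \eqref{fluid} is not small. We therefore
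need a bound for $\beta$ in which the fluid error has a small coefficient. We obtain it from the classical
potential flows that define the added mass.

From \eqref{e5}, \eqref{e6}, \eqref{Eb} and \eqref{zero} we have $|A^n|\le K\sigma^n$. The reconstruction is
exact on constants, so \eqref{loc} gives $|\cR E^n-\bar w^n-G^n\beta^n|\le K\sigma^n$. Changing variables in
\eqref{e4}, we find
\beq\label{b1}
\Big|H_*\beta^n+\int_{\Omega_*}G_*^T(v^n+G_*\beta^n)\Big|\le K(\sigma^n+T_0y^n).
\eeq
Solve the Neumann problem $\Delta\phi=0$ in $\Omega_*$, $\pa_n\phi=n\cdot G_*$, with one component of $\phi$ for
each column of $G_*$. The columns of $G_*-\nabla\phi$ are smooth, divergence-free and tangent to the wall. They
therefore lie in the $L^{q'}$ closure of the smooth divergence-free fields with compact support in $\Omega_*$
(\cite{galdi}, Ch.~III). Given $\eta>0$, choose a matrix $\Psi$ of such compactly supported fields with
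\beq\label{b2}
\|G_*-\nabla\phi-\Psi\|_{L^{q'}(\Omega_*)}\le\eta .
\eeq
We write $K_\eta$ for constants that depend on this choice.

If $T_0$ is small, the columns of $\Pi\Psi$ belong to $\cW^n$ for $n\in I$. Let $B^n$ be the vector with entries
$(E^n,M\Pi\Psi)$, one for each column. Since $\Psi$ is smooth and independent of $n$, testing \eqref{e1} gives
\[
|D_\tau B^n|\le K_\eta\Big(\sigma^n+\sum_{j=0}^ky^{n-j}\Big).
\]
By \eqref{zero} and the definition of $\sigma^n$, $|B^n|\le K_\eta(\sigma^n+\tau y^n+y^-)$. Replacing the sum
that defines $B^n$ by an integral and changing variables, we get
\beq\label{b3}
\Big|\int_{\Omega_*}\Psi^T(v^n+G_*\beta^n)\Big|\le K_\eta(\sigma^n+T_0y^n+y^-).
\eeq

We subtract \eqref{b3} from \eqref{b1} and use \eqref{b2} to replace $G_*-\Psi$ by $\nabla\phi$. The integral of
$\nabla\phi^Tv^n$ is bounded by \eqref{grad}, and $\int\nabla\phi^TG_*=\int\nabla\phi^T\nabla\phi$. What remains is
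\[
\Big|\Big(H_*+\int_{\Omega_*}\nabla\phi^T\nabla\phi\Big)\beta^n\Big|
\le K\eta\,y^n+K_\eta(\sigma^n+T_0y^n+y^-).
\]
The matrix on the left is positive definite. Hence
\beq\label{beta}
\|\beta\|_I\le(K\eta+K_\eta T_0)\|y\|_I+K_\eta(\sigma^{n_2}+y^-).
\eeq

\medskip
{\it Conclusion.} By H\"older's inequality,
\[
\sigma^{n_2}\le\eps+\mu Y+K\|y\|_{[0,n_1-1]}+KT_0^{1/q'}\|y\|_I\,.
\]
We insert this and \eqref{beta} in \eqref{fluid}. Choosing first $\eta$ and then $T_0$ small, we can absorb all
the terms with $\|y\|_I$. The result is
\beq\label{short}
\|y\|_I\le K\big(\eps+\mu Y+\|y\|_{[0,n_1-1]}+y^-\big).
\eeq
The number $T_0$ depends on $t_*$, but finitely many of the intervals $|t-t_*|<T_0$ cover $[0,T]$. So there is
$T_1>0$ such that \eqref{short} holds, with one constant, whenever $t_{n_2}-t_{n_1}\le T_1$.

Let $\cY(t)$ be the norm of $y$ over the levels $n\le N$ with $t_n\le t$. Taking $n_1=k$ gives
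$\cY(T_1)\le K(\eps+\mu Y)$. For $T_1\le t\le t_N$, by averaging over $n_1$ we can find $n_1$ with
$t-T_1/2\le t_{n_1}\le t$ and $y^-\le K\cY(t)$. Then \eqref{short} gives
$\cY(t+T_1/2)\le K(\eps+\mu Y+\cY(t))$. After a bounded number of such steps,
\[
\|y\|_{[0,N]}\le K(\eps+\mu Y).
\]
On the other hand, bounding a single term by the whole sum,
\[
Y\le Kh^{-d/q}\tau^{-1/q}\|y\|_{[0,N]}\le Kh^{-5/q}\|y\|_{[0,N]}\,.
\]
Our choice of $q$ makes $\mu h^{-5/q}\to0$. Therefore $\|y\|_{[0,N]}\le K\eps$, $Y\le Kh^{-5/q}\eps$ and
$\sigma^n\le K\eps$. With \eqref{loc}, this proves \eqref{stabest}.
\end{proof}

\bigskip
{\it Proof of Theorem~\ref{main}.} We use induction on $N$, with one fixed $q$. Since $\eps_h\le Kh^2$,
\eqref{ind} holds for $N=k$. Assume it holds for some $N$ with $t_N\le T$. Then $c^N$ is defined and
\eqref{geom} holds.

After the ghost values are eliminated, the equations at step $N$ form a square linear system. Indeed, $P^N$ is
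taken modulo constants, and the equations \eqref{div} sum to zero because of the flux correction. Consider a
solution of the homogeneous system, and call its parts $E^N$, $\pi^N$, $\beta^N$. Set all the quantities at
earlier levels equal to zero, and set $A^N=0$. The resulting sequences satisfy \eqref{e1}--\eqref{e6} with
$\eps=0$; for \eqref{e3} we use \eqref{fit2} with $v=G^N\beta^N$. By Lemma~\ref{stab}, $E^N=0$ and $\beta^N=0$.
Then $\pi^N$ is constant, since the fluid cells are connected. So step $N$ is uniquely solvable.

Lemmas~\ref{cons} and~\ref{stab} now apply with $\eps=\eps_h$ and give
\[
\|E^N\|_\infty+|\beta^N|\le Kh^{-5/q}\eps_h\le h^{3/2},
\]
because $q>10$. This completes the induction. Since $q$ can be taken as large as we wish, \eqref{stabest} and
Lemma~\ref{cons} give \eqref{r1}, \eqref{r2} and \eqref{r3}. A larger $q$ may require a smaller $h$, but for
the remaining values of $h$, which are bounded below, we need only enlarge the constants.

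It remains to estimate the pressure. Let $\Omega'=\{s^n>h\}$ and $\psi\in W_0^{1,q'}(\Omega')$. We regard $\pi^n$
as constant on each cell. Then
$\int\pi^n\,\nabla\cdot\psi=-(\nabla_h\pi^n,\Pi\psi)$. We use \eqref{e1} and move one difference in the viscous
term onto $\Pi\psi$. By \eqref{r1}, \eqref{stabest} and $h^{-1}\le\lambda\tau^{-1}$,
\[
\Big|\int_{\Omega'}\pi^n\,\nabla\cdot\psi\Big|\le Kh^{-\theta}\tau^{-1}\eps_h\|\psi\|_{W^{1,q'}}\,.
\]
Every function in $L^{q'}(\Omega')$ with mean zero is the divergence of such a $\psi$, with comparable norm
(\cite{galdi}, Thm.~III.3.1). The constant is uniform, as we see by using the maps $\cP^n$ from finitely many
fixed domains. Hence, if $p_0^n$ is the mean of $\pi^n$ on $\Omega'$,
\[
\|\pi^n-p_0^n\|_{L^q(\Omega')}\le Kh^{-\theta}\eps_h/\tau .
\]
On cells contained in $\Omega'$ this gives a pointwise bound with an extra factor $h^{-d/q}$. Every other fluid
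cell is joined to one of these by four steps across interior faces. At those faces \eqref{e1} gives
$h|\nabla_h\pi^n|\le Kh^{-\theta}\eps_h/\tau$. As $\theta$ and $1/q$ are arbitrarily small, \eqref{r4} follows.
\qed

\appendix
\ssection{Appendix}
We prove Lemma~\ref{reg}. Throughout, $w$ satisfies \eqref{h1} and \eqref{h2}. We fix a center $x_0$ and write
\[
\Phi(r)=r^{-d/2}\|\nabla_hw\|_{2;\cQ_r}\,,\qquad R(r)=rR_0+(h/r)^{1/2}R_1\,,\qquad a(w,W)=-(Lw,W).
\]
We assume $Ch\le r\le r_0/C$ with $C$ large. The part of $\cB$ in $\cQ_{100r}$ then has volume at most
$Chr^{d-1}$. By \eqref{hardy} and the Poincar\'e inequality, the hypotheses imply
\beq\label{data}
|a(w,W)|\le Cr^{d/2}R(r)\|\nabla_hW\|_2\,,\qquad\|\nabla_h\cdot w\|_{2;\cQ_{3r}}\le Cr^{d/2}R(r)
\eeq
for every divergence-free $W\in\cW$ supported in $\cQ_{100r}$. The first step is a weak form of Caccioppoli's
inequality.

\begin{lemma}\label{cacc}
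Let $w_0=0$ if $s(x_0)\le10r$, and let $w_0$ be any constant field if $s(x_0)>10r$. Then
\beq\label{caccest}
\Phi(r)\le\tfrac12\Phi(100r)+Cr^{-1-d/2}\|w-w_0\|_{2;\cQ_{3r}}+CR(r).
\eeq
\end{lemma}

\begin{proof}
If $s(x_0)<-10r$, then $\Phi(r)=0$. Suppose next that $|s(x_0)|\le10r$. Choose a cutoff $\eta$, equal to $1$ on
$\cQ_{3r/2}$ and supported in $\cQ_{2r}$, with $|\nabla\eta|\le C/r$. Put
\[
X=r^{-1}\|w\|_{2;\cQ_{3r}}+r^{d/2}R(r)\,,\qquad\varrho=\nabla_h\cdot(\eta^2w).
\]
The function $\varrho$ is supported in fluid cells and has sum zero. By \eqref{data}, $\|\varrho\|_2\le CX$. We
claim that there is $Z\in\cW$, supported in $\cQ_{70r}$, with
\beq\label{bog}
\nabla_h\cdot Z=\varrho\,,\qquad\|\nabla_hZ\|_2\le CX .
\eeq

For each fluid cell $x$, put the velocity $h\varrho(x)$ on the four faces directly above it, and add these fields.
All the faces used are interior. The sum $Z_1$ satisfies $\|\nabla_hZ_1\|_2\le C\|\varrho\|_2$ and
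$\nabla_h\cdot Z_1=\varrho-\varrho'$, where $\varrho'$ is $\varrho$ shifted upward by four cells. Write the surface
$s=h$ as a graph $x_d=\zeta(x')$. Since $\pa_ds\ge1/2$, the cells where $\varrho'\ne0$ lie in
\[
D=\{x:|x'-x_0'|_\infty<3r,\ 0<x_d-\zeta(x')<30r\}\subset\Omega'\cap\cQ_{60r}\,.
\]
The shear $x_d\mapsto x_d-\zeta(x')$ maps $D$ to a box of fixed shape, and
$|\nabla\zeta|+r|\nabla^2\zeta|\le C$. We solve the divergence equation in the box (\cite{galdi}, Thm.~III.3.1)
and apply the Piola transform of the shear. This gives $\psi\in W_0^{1,2}(D)$ with $\nabla\cdot\psi=\varrho'$,
regarded as constant on cells, and $\|\nabla\psi\|_{L^2}\le C\|\varrho\|_2$. By \eqref{pi}, $Z=Z_1+\Pi\psi$
satisfies \eqref{bog}.

The stencil of $L$ is symmetric and annihilates constants. So, with fixed coefficients $l$,
\[
a(w,W)=\tfrac12h^{d-2}\sum_{x,x'}l(x'-x)\big(w(x')-w(x)\big)\big(W(x')-W(x)\big).
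\]
Denoting values at $x'$ by a prime, we have
\[
(w'-w)(\eta'^2w'-\eta^2w)=(\eta'w'-\eta w)^2-(\eta'-\eta)^2ww'.
\]
With \eqref{ell} this gives
\[
c_L\|\nabla_hw\|_{2;\cQ_r}^2\le a(\eta w,\eta w)\le a(w,\eta^2w)+CX^2 .
\]
The field $W=\eta^2w-Z$ is divergence-free and belongs to $\cW$, and
$\|\nabla_hW\|_2\le C(\|\nabla_hw\|_{2;\cQ_{100r}}+X)$. We bound $a(w,W)$ by \eqref{data} and $a(w,Z)$ by
\eqref{bog}. Thus
\[
\|\nabla_hw\|_{2;\cQ_r}^2\le CX\|\nabla_hw\|_{2;\cQ_{100r}}+CX^2,
\]
and Young's inequality gives \eqref{caccest}.

If $s(x_0)>10r$, every face in $\cQ_{4r}$ is interior. We repeat the argument with $w-w_0$ in place of $w$,
taking $Z_1=0$ and $D=\cQ_{3r}$.
\end{proof}

\begin{lemma}\label{decay}
There are $\theta_0\in(0,1)$ and $C_1$ such that
\beq\label{decest}
\Phi(\theta_0r)\le\theta_0^{-1/4}\Phi(r)+C_1R(r)\qquad\mbox{for }\ C_1h\le r\le r_0/C_1\,.
\eeq
\end{lemma}

\begin{proof}
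The number $\theta_0$ will be a power of $1/100$, specified below. Suppose that no $C_1$ works. Then there is a
sequence of grids, walls, centers, radii and fields that violate \eqref{decest} with $C_1\to\infty$. Since
$\Phi(\theta_0r)\le\theta_0^{-d/2}\Phi(r)$, we have $\Phi(r)>0$ and $R(r)/\Phi(r)\to0$. We translate and rescale
so that $x_0=0$, $r=1$ and $\Phi(1)=1$. Then $h\to0$, $r_0\to\infty$ and $R(1)\to0$. Along a subsequence,
$s(0)\to s_\infty\in[-\infty,\infty]$, and the fluid regions converge locally to a set $\cH$. This set is a
half-space, or all of $\R^d$, or empty. Let $B_\rho$ be the ball of radius $\rho$ about $0$.

If $s_\infty<1/4$, the fields $w$ vanish on a fixed fraction of $B_{3/4}$, so they are bounded in $L^2(B_{3/4})$.
If $s_\infty\ge1/4$, the same bound holds after we subtract their means. The difference quotients are bounded in
$L^2$. So, after this subtraction in the second case, a subsequence of the $\bar w$ converges in $L^2(B_{3/4})$ to
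some $v$ with $\|v\|_{W^{1,2}}\le C$. In the first case $v=0$ outside $\cH$.

By \eqref{data}, $\nabla\cdot v=0$. Let $\varphi$ be smooth and divergence-free, with compact support in
$B_{3/4}\cap\cH$. Then $\Pi\varphi\in\cW$ eventually. Using \eqref{data} and the consistency of $L$, we get
$\int v\cdot\Delta\varphi=0$. Thus $v$ is a weak solution of the homogeneous Stokes equations in $B_{3/4}\cap\cH$.
In the second case we use interior regularity in $B_{1/4}$. In the first case we also use regularity at a flat
no-slip boundary (\cite{galdi}, Secs.~IV.4 and IV.5). In both cases
\[
|\nabla v|\le C\quad\mbox{in }B_{1/8}\,.
\]

We apply Lemma~\ref{cacc} at a fixed radius $\rho=100^{-i}$, $i\ge1$. If $s_\infty>10\rho$, we may subtract a
constant, and $|v-v(0)|\le C\rho$ in $\cQ_{3\rho}$. Otherwise $v$ vanishes at a point within distance $10\rho$ of
$0$, so $|v|\le C\rho$ in $\cQ_{3\rho}$. In either case
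\[
\limsup\Phi(100^{-i})\le\tfrac12\limsup\Phi(100^{-i+1})+C_2\,,
\]
where $C_2$ depends only on $d$ and $L$. By induction, $\limsup\Phi(100^{-i})\le1+2C_2$ for all $i$. Since $C_2$
does not depend on $\theta_0$, we may choose $\theta_0$ at the outset so that $\theta_0^{-1/4}>1+2C_2$. This
contradicts $\Phi(\theta_0)>\theta_0^{-1/4}$.
\end{proof}

\bigskip
{\it Proof of Lemma~\ref{reg}.} A cube $\cQ_{100\rho}$ is the union of $100^d$ cubes $\cQ_\rho$, so
$\Phi^*(100\rho)\le\Phi^*(\rho)$. Taking the supremum over $x_0$ in \eqref{caccest}, with $w_0=0$, we get
\beq\label{start}
\Phi^*(\rho)\le C\rho^{-1}\|w\|_\infty+CR(\rho).
\eeq
Let $\rho_j=\theta_0^j\rho$, and choose $i$ with $\rho_{i+1}<r\le\rho_i$. Iterating \eqref{decest} gives
\[
\Phi(r)\le C\Phi(\rho_i)\le C\Big(\frac\rho r\Big)^{1/4}\Phi(\rho)
+C\sum_{j<i}\Big(\frac{\rho_j}r\Big)^{1/4}\Big(\rho_jR_0+\Big(\frac h{\rho_j}\Big)^{1/2}R_1\Big).
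\]
Both sums are geometric. The one with $R_0$ is dominated by the largest radius, and the one with $R_1$ by the
smallest. With \eqref{start} this proves \eqref{regest}. \qed

\end{document}
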